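\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\DeclareMathOperator{\Dom}{dom}
\newcommand{\rest}[2]{#1{\restriction}_{#2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\{0,1\}^*}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\begin{center}
{\Large\textbf{\boldmath
$\Omega$ numbers and halting problems via the coding theorem}}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent\textbf{Abstract.}
Tadaki [arXiv:0904.1149, 2009] proved that, for a total recursive
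function $f$, the halting inputs of length at most $n$ of an optimal
computer uniformly compute $n-f(n)-O(1)$ bits of an $\Omega$ number
if and only if $\sum_n 2^{-f(n)}<\infty$.
He also settled the version for infinitely many $n$ and the reverse
reduction.
We give short proofs of all three theorems.
The first two are proved together, with one application of the coding
theorem in each direction.
The main step is to run the reduction on every approximation to its
oracle and to count the answers by the Kraft inequality.
The proofs need no analysis of running times, no Ample Excess Lemma,
no $2$-randomness, and no prior knowledge that $\Omega$ is random.
\end{quotation}

\begin{quotation}
\noindent\textit{Key words\/}:
Chaitin $\Omega$ number, halting problem, oracle use, coding theorem,
Kraft inequality
\end{quotation}

\section{Introduction}

In algorithmic information theory, the halting problem of an optimal
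computer $V$ can be presented in two ways: as the set $\Dom V$ of
halting inputs, and as the halting probability $\Omega_V$.
Each computes the other.
The first quantitative form of this equivalence is the following.

\begin{fact}[Chaitin \cite{C75}]\label{Chaitin}
The elements of $\Dom V$ of length at most $n$ can be listed
once $n$ bits of $\Omega_V$ are known.
\end{fact}

Tadaki \cite{T09} asked for the exact exchange rate between input
lengths and bits.
Let $V$ and $W$ be optimal computers, and let $f$ range over the total
recursive functions with non-negative values.

\begin{problem}
For which $f$ do the halting inputs of $V$ of length at most $n$ yield
$n-f(n)-O(1)$ bits of $\Omega_W$ for every $n$?
\end{problem}

\begin{problem}
For which $f$ do they do so for infinitely many $n$?
\end{problem}

\begin{problem}
For which $f$ do $n$ bits of $\Omega_V$ yield the halting inputs of $W$
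of length at most $n+f(n)-O(1)$ for every $n$?
\end{problem}

His answers are, in order: when $\sum_n 2^{-f(n)}<\infty$, when $f$ is
unbounded, and when $f$ is bounded.
These are Theorems~\ref{main1}, \ref{main2}, and \ref{main3} below;
see \cite{T11} for a later reformulation and \cite[Section~4.1]{B17}
for a survey.
The hard direction of the first theorem is proved in \cite{T09} by
determining the complexity of the longest running time on inputs of
length at most $n$, invoking the randomness of $\Omega_W$ and the Ample
Excess Lemma of Miller and Yu \cite{MY08}, and then regrouping the series
along the record values of $n-f(n)$.
The second theorem has its own pair of proofs, and the third relies on
Miller's characterization of $2$-randomness.

The present paper replaces all of this by the Kraft inequality and the
coding theorem, whose one-paragraph proof is included.
The idea for the hard direction is as follows.
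While $\Dom V$ is enumerated, the oracle for length $n$ passes through
some number $a_n$ of versions, and the Kraft inequality gives
$\sum_n a_n2^{-n}\le 3$.
Each version gives at most one guess at $\Omega_W$, which is an interval
of length about $2^{f(n)-n}$.
If each guess receives the weight $2^{-f(n)}$, then $f$ cancels and the
total weighted length is finite.
The correct guesses must then have finite total weight, since otherwise
every program of $W$ that halts late enough could be shortened.

Several ingredients have appeared before.
The closest work we know is a theorem of G\'acs \cite{G83}, presented and
extended by Andreev \cite{A17}, which compares the busy beaver function
with the convergence modulus of the universal semimeasure under the same
series condition.
Andreev's proof is by a game, and ends with the double counting used in
\eqref{count} below.
In effect that theorem treats reductions which use the oracle as a time
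bound, whereas Theorem~\ref{main1} treats all reductions.
Barmpalias, Fang, and Lewis-Pye \cite[Section~2.1]{BFL16} count the
versions of an enumerable oracle to cover $\Omega$ by a test.
Our easy direction is a form of the busy beaver bound
\cite[Theorem~1]{A17}, with changes counted as in
\cite[Lemma~3.1]{BL16}.
The statement of Lemma~\ref{intervals} is known: it says that $\Omega_W$
passes integral tests of randomness (see G\'acs \cite{G80}).
Its direct proof adapts an argument of Bienvenu and Shen
\cite[Section~6]{BS11}, and uses shortest programs as in Solovay's
construction of a computable, infinitely often tight bound on complexity
(see \cite[Theorem~2.1]{BDNM}).
Our contribution is the weighted count of guesses, and the resulting short
route to Tadaki's theorems.

After the preliminaries in Section~\ref{preliminaries}, the three theorems
are proved in Sections~\ref{sec1}, \ref{sec2}, and \ref{sec3}.
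Appendix~\ref{proof-coding} proves the coding theorem, and
Appendix~\ref{variants} derives the variants stated in \cite{T09}.

\section{Preliminaries}\label{preliminaries}

\subsection{Basic notation}

We write $\N=\{0,1,2,\dotsc\}$ and $\N^+=\N\setminus\{0\}$, and identify
the set $\X$ of binary strings with $\N$ by the length-lexicographic order.
The length of a string or an interval is written $\abs{\,\cdot\,}$, the
size of a set $S$ is $\#S$, and ``r.e.'' stands for recursively enumerable.
For $S\subset\X$ and $m\in\Z$, put
$\rest{S}{m}=\{p\in S\mid\abs{p}\le m\}$.

For $\alpha\in[0,1)$ and $m\in\Z$, the string $\rest{\alpha}{m}$ consists
of the first $m$ binary digits of $\alpha$, and is empty if $m\le 0$.
Dyadic rationals take the expansion ending in zeros.
Writing $0.\sigma$ for the rational with digits $\sigma$, which is $0$ for
the empty string, we have
\begin{equation}\label{digits}
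  0\le\alpha-0.(\rest{\alpha}{m})<2^{-m}\qquad(m\in\Z).
\end{equation}
An \emph{oracle machine} is a deterministic oracle Turing machine, and
$M^A(n)$ is the output of $M$ on input $n$ with oracle $A\subset\X$.
A finite set of strings is output as a list.

\subsection{Algorithmic information theory}

A \emph{computer} is a partial recursive map $C\colon\X\to\X$ such that no
element of its domain $\Dom C$ is a proper prefix of another.
Let $H_C(x)=\min\{\abs{p}\mid C(p)=x\}$.
A computer $V$ is \emph{optimal} if every computer $C$ admits a constant
$d\in\N$ with $H_V(x)\le H_C(x)+d$ for all $x$.
An optimal $V$ outputs every string.
It therefore has infinitely many \emph{shortest programs}, that is,
inputs $p$ with $\abs{p}=H_V(V(p))$.
Its halting probability is
\[
  \Omega_V=\sum_{p\in\Dom V}2^{-\abs{p}},
\]
and $\Omega_V\le 1$ by the Kraft inequality.
This number is irrational \cite{C75}, so $0<\Omega_V<1$.
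Remark~\ref{irrational} reproves the irrationality.

A function $\mu\colon\X\to[0,\infty)$ is \emph{lower semicomputable} if
$\{(x,r)\in\X\times\Q\mid r<\mu(x)\}$ is r.e.
This holds whenever $\mu(x)$ is a sum of positive rationals that can be
enumerated uniformly in $x$, as it is for each $\mu$ we define.

\begin{theorem}[coding theorem, Levin \cite{L74}, Chaitin \cite{C75}]
\label{coding}
If $V$ is an optimal computer and $\mu$ is lower semicomputable with
$\sum_x\mu(x)<\infty$, then there is $d\in\N$ such that
$\mu(x)\le 2^{d-H_V(x)}$ for all $x$.
\end{theorem}

For the rest of the paper, $V$ and $W$ are arbitrary optimal computers and
$f\colon\N^+\to\N$ is an arbitrary total recursive function.
We fix a recursive enumeration $p_1,p_2,\dotsc$ of $\Dom W$ without
repetition, and put
\[
  \omega_i=\sum_{k=1}^{i}2^{-\abs{p_k}},
  \qquad
  B(n)=\max\bigl(\{0\}\cup\{V(p)\mid p\in\rest{\Dom V}{n}\}\bigr).
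\]
Thus $0=\omega_0<\omega_1<\dotsb$ converges to $\Omega_W$.
The number $B(n)$ is computable from $n$ and the oracle
$\rest{\Dom V}{n}$, and
\begin{equation}\label{beaver}
  H_V(i)\le n\quad\Longrightarrow\quad i\le B(n).
\end{equation}

\section{\boldmath Elaboration I of $\Omega_W\le_T\Dom V$: all lengths}
\label{sec1}

This section and the next concern the equation
\begin{equation}\label{success}
  M^{\rest{\Dom V}{n}}(n)=\rest{\Omega_W}{n-f(n)-c}.
\end{equation}

\begin{theorem}[main result I of Tadaki \cite{T09}]\label{main1}
The following are equivalent.
\begin{enumerate}
\item Some oracle machine $M$ and some $c\in\N$ satisfy \eqref{success}
  for all $n\in\N^+$.
\item $\sum_{n=1}^\infty 2^{-f(n)}<\infty$.
\end{enumerate}
\end{theorem}

This is the case $S=\N^+$ of the next two theorems, which are proved in
the two subsections below.

\begin{theorem}\label{upper}
If $S\subset\N^+$ is r.e.\ and $\sum_{n\in S}2^{-f(n)}<\infty$, then some
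oracle machine $M$ and some $c\in\N$ satisfy \eqref{success} for all
$n\in S$.
\end{theorem}

\begin{theorem}\label{lower}
Let $S$ be any subset of $\N^+$.
If some oracle machine $M$ and some $c\in\N$ satisfy \eqref{success} for
all $n\in S$, then $\sum_{n\in S}2^{-f(n)}<\infty$.
\end{theorem}

\subsection{The proof of Theorem~\ref{upper}}

We show that the required digits of $\omega_i$ have settled by stage $B(n)$.

\begin{proof}[Proof of Theorem~\ref{upper}]
For $m\in\Z$, call $i\in\N^+$ an \emph{$m$-change} if
$\rest{\omega_i}{m}\ne\rest{\omega_{i-1}}{m}$.
Since $\omega_i$ increases within $[0,1)$, there are fewer than $2^m$
$m$-changes.
Let $\mu(i)$ be the sum of $2^{k-n}$ over all $(n,k)\in S\times\N$ such
that $i$ is an $(n-f(n)-2k)$-change. Then
\[
  \sum_i\mu(i)
  \le\sum_{n\in S}\sum_{k=0}^\infty 2^{n-f(n)-2k}\,2^{k-n}
  =2\sum_{n\in S}2^{-f(n)}<\infty.
\]
Theorem~\ref{coding} gives $d\in\N$ with $\mu(i)\le 2^{d-H_V(i)}$ for all
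$i$. Put $c=2d$.

Let $n\in S$ and $m=n-f(n)-c$.
If $i$ is an $m$-change, the term with $k=d$ shows that
$2^{d-n}\le\mu(i)\le 2^{d-H_V(i)}$, so $i\le B(n)$ by \eqref{beaver}.
Hence $\rest{\omega_i}{m}$ is constant for $i\ge B(n)$.
This constant value is $\rest{\Omega_W}{m}$, because $\Omega_W$ is
irrational.
So it suffices that $M$ compute $B(n)$ and output
$\rest{\omega_{B(n)}}{m}$.
\end{proof}

\subsection{The proof of Theorem~\ref{lower}}

We first bound the total weight of the correct guesses at $\Omega_W$.

\begin{lemma}\label{intervals}
Let $(I_j,w_j)$ be a finite or infinite recursive sequence, where $I_j$ is
an open interval with rational endpoints and $w_j$ is a positive rational.
If $\sum_j w_j\abs{I_j}<\infty$, then
$\sum_{j\colon\Omega_W\in I_j}w_j<\infty$.
\end{lemma}

\begin{proof}
The intervals $J_i=[\omega_{i-1},\omega_i)$ are disjoint, and
$\abs{J_i}=2^{-\abs{p_i}}$.
Let $\mu(x)$ be the sum of $w_j\abs{J_i}$ over all pairs $(i,j)$ with
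$W(p_i)=x$ and $J_i\subset I_j$.
By disjointness, $\sum_x\mu(x)\le\sum_j w_j\abs{I_j}<\infty$.
Theorem~\ref{coding} gives $d$ with $\mu(x)\le 2^{d-H_W(x)}$ for all $x$.

Let $F$ be any finite set of indices $j$ with $\Omega_W\in I_j$.
As $\omega_i\to\Omega_W$, every sufficiently large $i$ satisfies
$J_i\subset I_j$ for all $j\in F$.
Choose such an $i$ for which $p_i$ is a shortest program of $W$. Then
\[
  2^{-\abs{p_i}}\sum_{j\in F}w_j\le\mu(W(p_i))\le 2^{d-\abs{p_i}}.
\]
Thus $\sum_{j\in F}w_j\le 2^d$, and $d$ does not depend on $F$.
\end{proof}

\begin{remark}\label{irrational}
This proof does not use the irrationality of $\Omega_W$, and in fact
implies it. If $\Omega_W$ were rational, the intervals
$(\Omega_W-2^{-j},\Omega_W+2^{-j})$ with weights $1$ would contradict the
lemma.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{lower}]
For $t\in\N$, let $D_t$ consist of the first $t$ elements in a recursive
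enumeration of $\Dom V$.
For $n\in\N^+$, let $L_n$ be the set of outputs of those computations
$M^{\rest{D_t}{n}}(n)$, $t\in\N$, that halt.
The sets $L_n$ are uniformly r.e.
As $t$ grows, $\rest{D_t}{n}$ takes $1+\#(\rest{\Dom V}{n})$ different
values, the last of which is $\rest{\Dom V}{n}$.
Each value contributes at most one string to $L_n$, so
\begin{equation}\label{count}
  \sum_{n=1}^\infty 2^{-n}\,\#L_n
  \le 1+\sum_{p\in\Dom V}\ \sum_{n\ge\abs{p}}2^{-n}
  =1+2\Omega_V\le 3.
\end{equation}

Enumerate the pairs $(n,\sigma)$ with $\sigma\in L_n$ without repetition.
To each pair assign the open interval with center $0.\sigma$ and radius
$2^{f(n)+c-n}$, and the weight $2^{-f(n)}$.
Weight times length is $2^{c+1-n}$, so by \eqref{count} the hypothesis of
Lemma~\ref{intervals} holds.
For each $n\in S$, the string $\rest{\Omega_W}{n-f(n)-c}$ belongs to
$L_n$, and its interval contains $\Omega_W$ by \eqref{digits}.
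The lemma gives $\sum_{n\in S}2^{-f(n)}<\infty$.
\end{proof}

\begin{remark}
In \cite{T09} the two directions are also stated with $\Omega_W$ replaced
by an r.e.\ real and by a random real, respectively.
The proofs above cover these cases, after passing to the fractional part.
The proof of Theorem~\ref{upper} works for any irrational limit of an
increasing recursive sequence of rationals, and rational limits are trivial.
The proof of Theorem~\ref{lower} uses only the conclusion of
Lemma~\ref{intervals}, which holds for every Martin-L\"of random real.
Indeed, if $a\in\N^+$ bounds $\sum_j w_j\abs{I_j}$, then the sets
$\{\alpha\mid\sum_{j\colon\alpha\in I_j}w_j>2^k a\}$ form a Martin-L\"of
test by Markov's inequality.
\end{remark}

\section{\boldmath Elaboration II of $\Omega_W\le_T\Dom V$:
infinitely many lengths}\label{sec2}

\begin{theorem}[main result II of Tadaki \cite{T09}]\label{main2}
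The following are equivalent.
\begin{enumerate}
\item Some oracle machine $M$ and some $c\in\N$ satisfy \eqref{success}
  for infinitely many $n\in\N^+$.
\item $f$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), Theorem~\ref{lower} shows that $\sum_{n\in S}2^{-f(n)}$
converges for an infinite set $S$, so $f$ is unbounded.
Under (ii), compute $n_1<n_2<\dotsb$ with $f(n_k)\ge k$, and apply
Theorem~\ref{upper} to $S=\{n_1,n_2,\dotsc\}$.
\end{proof}

\section{\boldmath Elaboration of $\Dom W\le_T\Omega_V$}\label{sec3}

\begin{theorem}[main result III of Tadaki \cite{T09}]\label{main3}
The following are equivalent.
\begin{enumerate}
\item Some oracle machine $M$ and some $c\in\N$ satisfy
  $M^{\{\rest{\Omega_V}{n}\}}(n)=\rest{\Dom W}{n+f(n)-c}$
  for all $n\in\N^+$.
\item $f$ is bounded.
\end{enumerate}
\end{theorem}

For (i) $\Rightarrow$ (ii) we diagonalize against the listed programs, as
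in \cite{C75,T09}.
Doing so only at lengths that are cheap to describe gives a contradiction
at once.

\begin{proof}[Proof of (i) $\Rightarrow$ (ii) of Theorem~\ref{main3}]
Suppose that $f$ is unbounded, and compute $n_1,n_2,\dotsc$ with
$f(n_k)\ge 2k$.
The strings $1^k0\sigma$ with $k\in\N^+$ and $\abs{\sigma}=n_k$ form a
recursive prefix-free set.
On such an input, let the computer $C$ run $M^{\{\sigma\}}(n_k)$, read the
result as a finite set $D$, evaluate $W$ on every element of $D$, and
output the least string that is not among the values.
On other inputs, or if some step fails, $C$ is undefined.

By (i), the string $x_k=C(1^k0\,\rest{\Omega_V}{n_k})$ is defined and has
no $W$-program of length at most $n_k+f(n_k)-c$.
The optimality of $W$ gives a constant $d$ such that, for all $k$,
\[
  n_k+2k-c<H_W(x_k)\le n_k+k+1+d.
\]
This is false for large $k$.
\end{proof}

The converse is Chaitin's argument for Fact~\ref{Chaitin}, followed by
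\eqref{beaver}.

\begin{proof}[Proof of (ii) $\Rightarrow$ (i) of Theorem~\ref{main3}]
Let $b\in\N$ bound $f$.
The map $p_i\mapsto i$ is a computer, so there is $d\in\N$ with
$H_V(i)\le\abs{p_i}+d$ for all $i$. Put $c=b+d$.

Given $n$, find $\rest{\Omega_V}{n}$ by querying the oracle.
Enumerate $\Dom V$ until the sum of $2^{-\abs{p}}$ over the inputs found
exceeds $0.(\rest{\Omega_V}{n})$, as it eventually does since $\Omega_V$
is irrational.
By \eqref{digits}, the remaining inputs contribute less than $2^{-n}$, so
all of them are longer than $n$.
We now know $\rest{\Dom V}{n}$, and hence $B(n)$.
If $\abs{p_i}\le n+f(n)-c$, then $H_V(i)\le n$, and so $i\le B(n)$.
Therefore $\rest{\Dom W}{n+f(n)-c}$ can be read off from
$p_1,\dots,p_{B(n)}$.
\end{proof}

\appendix

\section{The proof of Theorem~\ref{coding}}\label{proof-coding}

We recall the standard argument.

\begin{proof}[Proof of Theorem~\ref{coding}]
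After dividing $\mu$ by a power of $2$, we may assume
$\sum_x\mu(x)\le 1/2$.
Enumerate without repetition the pairs $(x,l)\in\X\times\N$ with
$2^{-l}<\mu(x)$.
The sum of $2^{-l}$ over these pairs is at most $2\sum_x\mu(x)\le 1$, so
we can allot them consecutive half-open subintervals of $[0,1)$, of length
$2^{-l}$ for the pair $(x,l)$.
The interval of $(x,l)$ contains an interval $[0.p,\,0.p+2^{-\abs{p}})$
with $\abs{p}=l+1$. Set $C(p)=x$ for the first such $p$.
Since the intervals are disjoint, $C$ is a computer.
If $\mu(x)>0$, the least $l$ paired with $x$ gives
$\mu(x)\le 2^{1-l}\le 2^{2-H_C(x)}$.
The optimality of $V$ finishes the proof.
\end{proof}

\section{The proofs of the variants}\label{variants}

Theorems~3.4, 4.3, and 5.4 of \cite{T09} move $f$ from the output to the
oracle. They are not needed above, and follow with small changes.

\paragraph{Variants I and II.}
These assert Theorems~\ref{main1} and \ref{main2} with \eqref{success}
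replaced by
\[
  M^{\rest{\Dom V}{n+f(n)+c}}(n)=\rest{\Omega_W}{n}.
\]
For (ii) $\Rightarrow$ (i), take $S$ as before, and let $\mu(i)$ be the
sum of $2^{-n-f(n)}$ over those $n\in S$ for which $i$ is an $n$-change.
Then $\sum_i\mu(i)\le\sum_{n\in S}2^{-f(n)}<\infty$.
By Theorem~\ref{coding} and \eqref{beaver} there is $c$ such that, for
$n\in S$, no $n$-change exceeds $B(n+f(n)+c)$.
We conclude as in the proof of Theorem~\ref{upper}.

For (i) $\Rightarrow$ (ii) in variant I, let $h(u)$ be the largest
$n\in\N^+$ with $n+f(n)+c=u$, or $0$ if there is none.
Then $u$ and $\rest{\Dom V}{u}$ compute $\rest{\Omega_W}{h(u)}$ for all
$u\in\N^+$.
Theorem~\ref{main1}, applied to the function $u-h(u)$, gives
\[
  \sum_n 2^{-f(n)-c}
  =\sum_u\ \sum_{n\colon n+f(n)+c=u}2^{n-u}
  \le 2\sum_u 2^{h(u)-u}<\infty.
\]
In variant II, a bounded $f$ would take a single value $b$ at infinitely
many $n$ where $M$ is correct.
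Then $u$ and $\rest{\Dom V}{u}$ would compute $\rest{\Omega_W}{u-b-c}$ for
infinitely many $u$, contrary to Theorem~\ref{main2}.

\paragraph{Variant III.}
This asserts Theorem~\ref{main3} with the equation
\[
  M^{\{\rest{\Omega_V}{n-f(n)+c}\}}(n)=\rest{\Dom W}{n}.
\]
If $f$ is bounded, take $b$, $d$, and $c=b+d$ as in the proof of
(ii) $\Rightarrow$ (i) above.
The oracle supplies at least $n+d$ digits, hence $B(n+d)$, hence
$\rest{\Dom W}{n}$.
If $f$ is unbounded, compute $n_k\ge 2k$ with $f(n_k)\ge 2k$, and define
$C$ as in the proof of (i) $\Rightarrow$ (ii), but with
$\abs{\sigma}=\max\{0,n_k-f(n_k)+c\}\le n_k-2k+c$.
When $\sigma$ is a prefix of $\Omega_V$, the output $x_k$ would satisfy
$n_k<H_W(x_k)\le n_k-k+O(1)$, which is false for large $k$.

\begin{thebibliography}{99}

\bibitem{A17}
M. Andreev, Busy beavers and Kolmogorov complexity, arXiv:1703.05170.

\bibitem{B17}
G. Barmpalias, Aspects of Chaitin's Omega, arXiv:1707.08109.

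\bibitem{BFL16}
G. Barmpalias, N. Fang, and A. Lewis-Pye,
Optimal asymptotic bounds on the oracle use in computations from
Chaitin's Omega, arXiv:1602.03208.

\bibitem{BL16}
G. Barmpalias and A. Lewis-Pye,
Computing halting probabilities from other halting probabilities,
arXiv:1602.06395.

\bibitem{BDNM}
L. Bienvenu, R. Downey, A. Nies, and W. Merkle,
Solovay functions and their applications in algorithmic randomness,
arXiv:1603.08351.

\bibitem{BS11}
L. Bienvenu and A. Shen, Random semicomputable reals revisited,
arXiv:1110.5028.

\bibitem{C75}
G. J. Chaitin,
A theory of program size formally identical to information theory,
\emph{J. Assoc. Comput. Mach.}, vol.~22, pp.~329--340, 1975.

\bibitem{G80}
P. G\'acs, Exact expressions for some randomness tests,
\emph{Z. Math. Logik Grundlag. Math.}, vol.~26, pp.~385--394, 1980.

\bibitem{G83}
P. G\'acs,
On the relation between descriptional complexity and algorithmic
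probability, \emph{Theoret. Comput. Sci.}, vol.~22, pp.~71--93, 1983.

\bibitem{L74}
L. A. Levin,
Laws of information conservation (non-growth) and aspects of the
foundation of probability theory,
\emph{Problems Inform. Transmission}, vol.~10, pp.~206--210, 1974.

\bibitem{MY08}
J. S. Miller and L. Yu,
On initial segment complexity and degrees of randomness,
\emph{Trans. Amer. Math. Soc.}, vol.~360, pp.~3193--3210, 2008.

\bibitem{T09}
K. Tadaki, Chaitin $\Omega$ numbers and halting problems,
arXiv:0904.1149.

\bibitem{T11}
K. Tadaki,
A computational complexity-theoretic elaboration of weak truth-table
reducibility, arXiv:1107.3746.

\end{thebibliography}

\end{document}
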